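\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\ot}{\otimes}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ass}{\mathcal{A}ss}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}

\begin{document}

\title{On trivalent models for the dg properads of pre-CY algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merkulov showed that, in characteristic zero, the dg properad of pre-CY algebras has a quasi-isomorphic quotient with four generators of valency $\leq 4$. We construct a finitely presented model with three generators of valency $\leq 3$, and another such model for pre-CY algebras without curvature terms. Among models graded by loop order, neither the number of generators nor the valency can be lowered.

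We also prove Merkulov's quasi-isomorphisms over every commutative ring, and give explicit bases of his two quotients.

\smallskip
\noindent{\sc Mathematics Subject Classifications} (2020). 14H10, 18G85, 18M85.

\noindent{\sc Key words}. Properad, pre-Calabi-Yau algebra, ribbon graph, homotopy transfer.
\end{abstract}

\maketitle

\section{\bf Introduction}

A pre-CY structure extends an $A_\infty$-structure by operations with several outputs, and serves as a non-commutative shifted Poisson structure. The notion is due to Kontsevich and Vlassopoulos (see \cite{KTV}), and its finite-dimensional version to Tradler and Zeinalian \cite{TZ}. Pre-CY structures of degree $d\in\Z$ are the representations of a dg free properad $\cP=\mathcal{P}re\mathcal{CY}_d$, generated by ribbon corollas of every valency. Killing the corollas without inputs, the curvature terms, gives the properad $\cP^3=\mathcal{P}re\mathcal{CY}^3_d$ studied by Quesney \cite{Q}.

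Merkulov \cite{M3} looked for the smallest quasi-isomorphic versions of these properads. His answer keeps four corollas,
$$
c\in\cP(2,0),\qquad \mu\in\cP(1,2),\qquad \lambda\in\cP(2,1),\qquad \beta\in\cP(2,2),
$$
where inputs and outputs alternate around $\beta$. Let $J$ be the ideal generated by the other corollas, and put
$$
\Delta\cP=\cP/\langle J,\delta J\rangle,\qquad \Delta\cP^3=\Delta\cP/\langle c\rangle .
$$
Theorems 1.1 and 1.2 of \cite{M3} state that $\cP\to\Delta\cP$ and $\cP^3\to\Delta\cP^3$ are quasi-isomorphisms over a field of characteristic zero. It is argued in \cite[\S1.3]{M3} that the valency bound $4$ is sharp, in the sense that $J$ cannot be enlarged.

We solve the minimization problem without requiring the answer to be a quotient. All these properads are {\it loop-graded}: one has $\cQ(m,n)=\bigoplus_{\ell\geq0}\cQ(m,n)_\ell$, and composition along a connected graph adds its first Betti number to the sum of the loop orders $\ell$. A {\it model}\, of $\cP$ is a loop-graded dg properad $\cQ$ with a quasi-isomorphism $\cP\to\cQ$ preserving $\ell$, and likewise for $\cP^3$. {\it Generators}\, of $\cQ$ are homogeneous elements which generate it as a dg properad.

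\subsection{Main Theorem}\label{main} {\it Let $\K$ be a field of characteristic zero and $d\in\Z$.
\begin{itemize}
\item[(i)] $\cP$ has a finitely presented model with three generators, of arities $(2,0)$, $(1,1)$, $(1,2)$.
\item[(ii)] $\cP^3$ has a finitely presented model with three generators, of arities $(1,1)$, $(1,2)$, $(2,1)$.
\item[(iii)] Every model of $\cP$ or of $\cP^3$ needs at least three generators, and a generator of valency at least three.
\end{itemize}}

\medskip

The model in (i) has ten relations, listed in \S\ref{defT}. The two models are small in their presentations, not in their dimensions. If the differential may not be used to generate, each needs one more generator, the differential of the unary one. The generators still have valency $\leq3$.

Part (ii) holds over any commutative ring, and part (iii) over any field. Over an arbitrary ring we obtain a finitely presented trivalent model of $\cP$ only with four generators (\S\ref{waist}). We make no claim about rectifying individual algebras.

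Our second result removes the hypothesis on the ground ring from \cite{M3}. A {\it monotone diagram}\, of arity $(m,n)$ consists of the following data:
\begin{itemize}
\item a set $[N]$ of {\it strands}, divided into $m$ non-empty consecutive intervals;
\item an injection $[n]\to[N]$, whose image is the set of {\it marked}\, strands;
\item a sequence of $k\geq 0$ transpositions $(a_1b_1),\dots,(a_kb_k)$ with $a_i\prec b_i$ and $b_1\preceq\dots\preceq b_k$.
\end{itemize}
Here $\prec$ lists first the unmarked and then the marked strands, each in increasing order. We require that every unmarked strand occurs in some transposition, and that the transpositions and the intervals together connect $[N]$. The degree of the diagram is $(2-d)k+N-n$.

\subsection{Theorem}\label{integral} {\it Over every commutative ring, the projections $\cP\to\Delta\cP$ and $\cP^3\to\Delta\cP^3$ are quasi-isomorphisms. The module $\Delta\cP(m,n)$ is free, with a basis indexed by the monotone diagrams of arity $(m,n)$. The diagrams in which every $b_i$ is marked index a basis of $\Delta\cP^3(m,n)$.}

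\medskip

The proof in \cite{M3}, like that of the companion result \cite{M2}, follows a different route, through Maschke's theorem and Leray's theorem that the double Lie properad is Koszul \cite{L}. Our proof uses neither. It borrows from \cite{M3} the filtration by the number of paths (cf.\ \cite{MV}). Monotone factorizations play a similar role in the work of Visy \cite{V} and Bianchi \cite{B} on the homology of symmetric groups and Hurwitz spaces.

\subsection{On the sharpness of the bounds}
Part (iii) of the Main Theorem depends on one cohomology class, which comes from a moduli space. Let $\cN_{g,b,m+n}$ be the moduli space of genus $g$ Riemann surfaces $\Sigma$ with $b$ unlabelled boundary circles and $m+n$ labelled boundary points, $m$ of which are called outputs. Let $\cL$ be the local system $\det H_1(\Sigma,\mathrm{outputs};\Z)$. Write $\cP(m,n)^{g,b}$ for the span of the ribbon graphs of genus $g$ with $b$ boundaries.

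\subsection{Theorem}\label{moduli} {\it Let $k=2g+b+m-2$, and exclude discs with $m+n\leq2$. Over every commutative ring $\K$,
$$
H^{(4-d)k-j}\big(\cP(m,n)^{g,b}\big)\simeq H_j\big(\cN_{g,b,m+n};\cL^{\ot d}\ot\K\big).
$$}

In characteristic zero and for $n\geq1$ this is essentially the open part of \cite[Theorem 1]{KTV}. We derive the integral statement, including $n=0$, from Costello's cell complex \cite{C}.

\subsubsection{\bf Corollary}\label{pants} {\it Over every field, both $\cP(1,2)_2$ and $\cP^3(1,2)_2$ have non-zero cohomology in degree $2(4-d)-3$.}

\smallskip

This class dies in the quotient of $\cP$ generated by $c,\mu$ and in the quotient of $\cP^3$ generated by $\mu,\lambda$. It thus locates explicitly the failures of Koszulness found in \cite{M3} and \cite{M1}.

\subsection{Some notation}
We put $D=4-d$ and $[N]=\{1,\dots,N\}$. An element of $\cQ(m,n)$ has $m\geq1$ outputs and $n\geq0$ inputs, and its valency is $m+n$. Differentials have degree $+1$. Operations are composed from right to left, edges point upwards, and $\tau$ exchanges two outputs. A {\it context}\, for a relation is a directed graph with one special vertex into which the relation is substituted. The results of such substitutions span the ideal generated by the relation.

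\section{\bf A trivalent model for $\cP$}

\subsection{Definition of $\cP$}
A ribbon corolla of arity $(m,n)$ has labelled, cyclically ordered legs, with $m+n\geq2$ and $(m,n)\neq(1,1)$. Its degree is $(2-d)m-n+d$. The free properad $\cP$ has a basis of {\it ribbon quivers}: connected graphs made of such corollas, with labelled hairs and without directed cycles. A connected ribbon graph with a labelled hair has no non-trivial automorphisms, so this description holds over any ring.

The differential $\delta$ is the signed sum of all splittings of a vertex into two corollas joined by one edge. We use the signs of \cite[\S2.1]{M3}, and need only three facts about them. The corollas $\mu_r$ with one output and $r\geq2$ inputs generate the dg operad $\Ass_\infty$, with $\mu_2=\mu$. We have $\tau c=(-1)^dc$. Finally,
\begin{equation}\label{dlambda}
\pm\delta\lambda=(\mu\ot1)(1\ot c)-(1\ot\mu)(c\ot1),
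\end{equation}
where the relative sign is forced by $\delta^2=0$ on the corolla of arity $(3,0)$.

For a connected graph of arity $(m,n)$ and first Betti number $\ell$, whose vertices have arities $(m_v,n_v)$,
\begin{equation}\label{euler}
k:=\sum_v(m_v-1)=m-1+\ell,\qquad \sum_v(n_v-1)=n-1+\ell .
\end{equation}
Hence $\cP(m,n)_\ell$ has finite rank, and all filtrations below are finite. The degree of a quiver is $Dk-h$, where $h=\sum_v(2m_v+n_v-4)$.

\subsection{An intermediate properad}\label{secR}
From now on a {\it ribbon graph}\, is connected and undirected, has labelled input and output hairs, and has at least one vertex. All its vertices have valency $\geq3$. Apart from the identity and $c$, every quiver becomes a ribbon graph $G$ when its vertices $c$ are erased.

The quiver is recovered from the set $O$ of half-edges of $G$ which are outgoing at their vertices: insert $c$ into every inner edge and output hair which does not meet $O$. The sets $O$ that occur are those which
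\begin{itemize}
\item contain no input hair, and at most one half of each inner edge;
\item contain at least one half-edge at each vertex;
\item create no directed cycle.
\end{itemize}
Call $\#O-\#V(G)$ the {\it excess}\, of $O$. A set of excess zero is a {\it flow}; it is a spanning forest rooted at output hairs, and one always exists. A set of excess one contains two flows, which we call {\it adjacent}.

Let $J'\subset\cP$ be the ideal generated by the corollas with at least two outputs, other than $c$. Put $\cR=\cP/\langle J',\delta J'\rangle$.

\subsubsection{\bf Proposition}\label{propR} {\it Over any commutative ring, $\cP\to\cR$ is a quasi-isomorphism. A basis of $\cR$ consists of the identity, $c$, and one element for each ribbon graph $G$, represented up to sign by any flow on $G$. Any two flows on $G$ are joined by a chain of adjacent flows.}

\begin{proof}
Write $\delta=\delta'+\delta''$, where $\delta'$ splits off a vertex $c$. Then $\delta'$ fixes $G$ and deletes one element of $O$, while $\delta''$ adds a vertex to $G$ and preserves the excess. The ideal $J'$ is spanned by the quivers of positive excess. Let $K(G)$ be the span of the quivers over $G$, with differential $\delta'$. The part of $\cR$ lying over $G$ is then the cohomology of $K(G)$ in excess zero.

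Fix a flow $\{o_1,\dots,o_r\}$. Number the vertices so that the half-edge $o_i$ at $v_i$ is an output hair or leads to an earlier vertex. Let $K_i\subset K(G)$ be the subcomplex spanned by the sets $O$ whose only element at $v_j$ is $o_j$, for all $j\leq i$.

Adding or deleting $o_i$ is a fixed-point-free involution of the basis of $K_{i-1}/K_i$. Indeed, the half-edge opposite to $o_i$, if there is one, is not in $O$. No directed cycle arises either, since a path which reaches an earlier vertex follows the flow to an output hair. Hence $K_{i-1}/K_i$ is the cone of an isomorphism.

So the cohomology of $K(G)$ is free of rank one, generated by the chosen flow. Filtering by $\#V(G)$ proves the first two assertions. Each class of flows under adjacency contributes a non-zero direct summand to this cohomology, so there is only one class.
\end{proof}

Spanning trees were used to compare oriented and unoriented graph complexes by \v Zivkovi\'c \cite{Z}.

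We shall orient graphs by means of the line $\cL(G)=\det H_1(G,\mathrm{outputs};\Z)$. Gluing outputs of one graph to inputs of another gives a short exact sequence of these homology groups, so the lines multiply under composition. Given a flow, an ordering of its vertices $c$ and of the two legs of each determines a generator of $\cL(G)$. The two terms of (\ref{dlambda}) give the same generator, namely the path from the first output to the second.

The next lemma spares us all further sign computations. If $g$ is a corolla with two outputs and valency $r+1\geq3$, then $\delta g\equiv g'+g''$ modulo $J'$. Each of $g',g''$ is $\pm\mu_r$ with a vertex $c$ attached to one input.

\subsubsection{\bf Lemma}\label{signs} {\it Let $\cQ$ be a dg properad without $2$-torsion, and $f:\cP\to\cQ$ a morphism of graded properads which kills $J'$ and commutes with $\delta$ on $c$ and on all $\mu_r$. Suppose that $f$ kills $(\ref{dlambda})$. Suppose also that for $r\geq3$ the elements $f(g')$ and $f(g'')$ agree up to sign and are not cycles. Then $f$ commutes with $\delta$, and so factors through $\cR$.}

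\begin{proof}
We need $f(\delta g)=0$ for each generator $g$ of $J'$. If $g$ has at least three outputs, then $\delta g\in J'$. If $g$ has two outputs, we use induction on $r$, the case $r=2$ being assumed. By induction $f$ commutes with $\delta$ on all corollas occurring in $\delta g$, so $f(\delta g)$ is a cycle. It equals $0$ or $2f(g')$, and the latter is not a cycle.
\end{proof}

\subsection{Definition of the trivalent model}\label{defT}
For the rest of this section $\K$ is a field of characteristic zero. The dg properad $\cT$ has generators
$$
\gamma\in\cT(2,0),\qquad M\in\cT(1,2),\qquad \theta\in\cT(1,1)
$$
of loop order zero and of degrees $D$, $0$, $-1$, with $\delta\gamma=0$ and $\delta M=0$. We use the abbreviations
$$
\phi=\delta\theta,\quad \eta=\phi\theta,\quad e=1-\phi^2,\quad p=\tfrac12(\phi^2+\phi),\quad q=\tfrac12(\phi^2-\phi),
$$
$$
\sa=e+p,\quad \sfb=e+q,\quad M_\sa=\sa M(\sa\ot\sa),\quad M_\sfb=\sfb M(\sfb\ot\sfb).
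$$
The relations are the following, together with their differentials:
\begin{gather*}
\theta^2=0,\qquad \phi^2\theta=\theta; \tag{R1}\\
pM=pM(\sa\ot\sa),\qquad \sfb M\circ_i\big(\theta M(\sa\ot\sa)\big)=0\quad(i=1,2); \tag{R2}\\
\begin{gathered}
\tau\gamma=(-1)^d\gamma,\qquad (p\ot1)\gamma=0,\qquad (\eta\ot1)\gamma=(1\ot\eta)\gamma,\\
(M_\sfb\ot1)(1\ot\gamma)=(1\ot M_\sfb)(\gamma\ot1);
\end{gathered} \tag{R3}\\
M_\sa(M_\sa\ot1)=M_\sa(1\ot M_\sa). \tag{R4}
\end{gather*}
Differentiating (R1) gives $\phi\theta=\theta\phi$ and $\phi^3=\phi$. So $\theta$ generates a dg algebra with basis $e,\,p,\,q,\,p\eta,\,q\eta$. Here $e,p,q$ are central orthogonal idempotents with sum $1$, which we call {\it colours}, and
$$
\delta\eta=p+q,\qquad \eta^2=0,\qquad \theta=p\eta-q\eta .
$$

A representation of $\cT$ is a complex $A_e\oplus A_p\oplus A_q$ whose last two summands are contractible. The part $A_e\oplus A_p$ is an associative algebra. The part $A_e\oplus A_q$ is a possibly non-associative algebra with an invariant copairing. By (R2), homotopy transfer from either part gives the same operations on $A_e$. These operations satisfy the $A_\infty$-relations because of the first part, and are invariant because of the second.

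\subsection{Proof of Main Theorem \ref{main}(i)}
Split $\cT(m,n)$ according to the colours of the hairs, and let $\cT^e$ be the summand in which all hairs have colour $e$. Every other summand has a hair of colour $p$ or $q$, and composition with $\eta$ at that hair contracts it. So $\cT^e\to\cT$ is a quasi-isomorphism of complexes.

In loop order zero, $\cT^e(1,1)$ and $\cT^e(2,0)$ have bases $e$ and $(e\ot e)\gamma$. We leave these two components aside.

Let $F$ be the properad obtained by imposing only (R1) and $\tau\gamma=(-1)^d\gamma$. A basis of $F^e$ consists of directed graphs without directed cycles, with vertices $M$ and $\gamma$, whose inner edges carry labels $e,p,q,p\eta,q\eta$. Call such a graph {\it forbidden}\, if a leg of some $\gamma$ has colour $p$, or if some vertex with output of colour $p$ has an input of colour $q$.

Let $\cG$ be the complex spanned by trivalent ribbon graphs with inner edges labelled $e$, $q$ or $\eta$. The orientation of such a graph $G$ is an ordering of its $\eta$-edges together with a generator of $\cL(G)^{\ot d}$. The differential turns one label $\eta$ into $q$.

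Define a chain map $\rho:F^e\to\cG$ as follows. It kills forbidden graphs. In any other graph it changes the colour $p$ to $q$, and writes $\eta$ for $q\eta$. It then erases each vertex $\gamma$ and multiplies the labels of its two legs. The erased vertices determine the generator of $\cL(G)^{\ot d}$, as in \S\ref{secR}.

\subsubsection{\sf Claim I} {\it The map $\rho$ identifies the quotient of $F^e$ by {\rm(R2)} and {\rm(R3)} with $\cG$.}

\begin{proof}
The first relation in (R2) and the second in (R3) say exactly that forbidden graphs vanish. For each of the other relations, fix a context. Then either all terms are killed by $\rho$, or they give the same oriented labelled graph on the two sides. For (R2) this is because $\theta=p\eta-q\eta$, the lower vertex has no input of colour $q$, and the upper vertex has no output of colour $p$. For the last relation in (R3) it follows from the remark on orientations in \S\ref{secR}. Thus $\rho$ descends to the quotient, and it is onto because flows exist.

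Take a graph which is not forbidden and has an edge of colour $p$. Following outputs upwards, we find such an edge whose upper vertex has output of colour $e$ or $q$. Its lower vertex is $M$, with inputs of colours $e$ or $p$. The second relation in (R2), or its differential, changes the colour of this edge to $q$. The new graph is not forbidden. Repeating this removes the colour $p$.

Next, (R3) and its differential let us slide all labels across $\gamma$. What remains is a labelled trivalent ribbon graph with a flow. The last relation in (R3) identifies adjacent flows up to sign, so by Proposition \ref{propR} all flows are identified. Hence the quotient is spanned by one element for each basis element of $\cG$.
\end{proof}

Therefore $\cT^e=\cG/I$, where $I$ is spanned by the images of (R4) in all contexts. Let $W$ be the complex spanned by oriented ribbon graphs with inner edges labelled $e$ or $\eta$, such that the $\eta$-edges form a forest. Its differential is the signed sum, over the $\eta$-edges, of the contraction of the edge minus its relabelling by $e$. This is a Boardman--Vogt construction \cite{BV}, of the same kind as the forested graph complexes of \cite{CV}.

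\subsubsection{\sf Claim II} {\it The complex $\cG/I$ is the direct sum of $W$ and an acyclic complex.}

\begin{proof}
For a basis element of $\cG$, let $Z$ be the set of edges which lie on a cycle without $e$-edges. Write $\cG=\bigoplus_z\cG_z$, where $z=\#Z$. The differential preserves this decomposition.

Consider (R4) in a context which $\rho$ does not kill. Its inner edge $\epsilon$ has label $e+p$, so the image is
\begin{equation}\label{flip}
(G_1^e+G_1^q)-(G_2^e+G_2^q).
\end{equation}
Here $G_1$ and $G_2$ differ by a flip at $\epsilon$, and the superscript is the label of $\epsilon$.

Take the two ends of $\epsilon$, and all vertices from which they can be reached along edges of colour $p$. As the context is not forbidden, these are vertices $M$ with inputs of colours $e$ or $p$. They form a tree, and all edges attached to this tree except its root have colour $e$. So no cycle without $e$-edges meets the tree. Hence the four graphs in (\ref{flip}) have the same set $Z$, and it does not contain $\epsilon$. In particular $I=\bigoplus_z(I\cap\cG_z)$.

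Let $H$ be the sum, over the edges in $Z$, of the operators multiplying the label of that edge by $\eta$. It preserves $I$, because it only changes the context in (\ref{flip}). On $\cG_z$ we have $\delta H+H\delta=z$. So $\cG_z/(I\cap\cG_z)$ is acyclic for $z>0$.

In $\cG_0$ the edges not labelled $e$ form a forest. Every expression (\ref{flip}) with $G_1^q\in\cG_0$ belongs to $I$. To see this, contract the forest of $G^q_1$, choose a flow on the contracted graph, and lift it to $G_1^q$. The vertices $\gamma$ then lie on $e$-edges and hairs only. Giving the forest the colour $p$ produces the required context.

Now replace the labels $e,q,\eta$ by the labels $e$, $1=e+q$, $\eta$. The forest condition describes the same subspace $\cG_0$ in the new basis, since a subset of a forest is a forest. The relations (\ref{flip}) become all flips at edges labelled $1$. Any two trivalent expansions of a vertex are related by flips. Contracting the edges labelled $1$ therefore identifies $\cG_0/(I\cap\cG_0)$ with $W$, and $\delta\eta=1-e$ gives the stated differential.
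\end{proof}

It remains to map $\cP$ to $\cT$. Put $f(c)=(e\ot e)\gamma$ and $f(J')=0$. Let $f(\mu_r)$ be the signed sum of all planar binary trees with $r$ inputs, with vertices $M_\sa$, inner edges $p\eta$ and hairs $e$. This is the homotopy transfer formula \cite{Ka,M0} for the associative product $M_\sa$, the projector $e$ and the homotopy $p\eta$, which satisfies $\delta(p\eta)=\sa-e$. With the signs of that formula, $f$ is a morphism of dg operads on $\Ass_\infty$.

\subsubsection{\sf Claim III} {\it The map $f$ commutes with $\delta$ and induces a quasi-isomorphism $\cR\to W$.}

\begin{proof}
Filter $W$ by the number of inner $e$-edges. The associated graded complex is
$$
\bigoplus_G\bigotimes_{v\in V(G)}W_v .
$$
Here $G$ is the ribbon graph obtained by contracting all $\eta$-edges. The complex $W_v$ is spanned by the planar trees with the same legs as $v$, and its differential contracts edges. It is the cellular cochain complex of an associahedron. So its cohomology is spanned by a signed sum $\omega_v$ of all trivalent trees, and the only cycles of that degree are the multiples of $\omega_v$.

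We check the hypotheses of Lemma \ref{signs}. The element (\ref{dlambda}) is killed by (R3). Let $g$ be a corolla with two outputs and valency $r+1\geq4$. Each of $f(g')$ and $f(g'')$ is a signed sum of all trivalent trees in $W_g$. It is a cycle in $W_g$, because $f$ sends $\delta\mu_r$ to trees with an inner $e$-edge. Hence both equal $\pm\omega_g$. Moreover $\omega_g$ is not a cycle in $W$: each trivalent tree with exactly one $e$-edge occurs in $\delta\omega_g$ with coefficient $\pm1$.

So $f$ commutes with $\delta$ and factors through $\cR$. It sends the basis element $G$ to $\pm\bigotimes_v\omega_v$. Filter $\cR$ by the number of inner edges of $G$. The associated graded differential is zero, and $f$ is a quasi-isomorphism of the associated graded complexes.
\end{proof}

By Proposition \ref{propR} and Claims I--III, the morphism $f:\cP\to\cT$ is a quasi-isomorphism. It preserves the loop order. This proves part (i). \hfill$\square$

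\section{\bf Small models over an arbitrary ring}

\subsection{Proof of Theorem \ref{integral}}
We work over $\Z$. This is enough: a quasi-isomorphism of bounded complexes of free abelian groups is a homotopy equivalence, and the quotients commute with extension of scalars.

\subsubsection{\sf Filtration by the number of empty gaps}\label{gaps}
The $m_v$ outputs of a vertex $v$ divide its inputs into $m_v$ {\it gaps}, some of which may be empty. Put
$$
s(v)=n_v+\#\{\text{empty gaps of }v\}-2,
$$
and let $s$ of a quiver be the sum over its vertices. We have $s(v)\geq0$, with equality exactly for $c,\mu,\lambda,\beta$. So $J$ is spanned by the quivers with $s>0$.

When an edge is contracted, every empty gap of the new vertex comes from an empty gap of one of its two ends. Hence $\delta$ never lowers the number of empty gaps. Let $\delta_0$ be the part of $\delta$ which preserves this number. It lowers $s$ by one, and the rest of $\delta$ does not lower $s$. Consequently
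$$
\Delta\cP=\cP_{s=0}/\delta_0\cP_{s=1},
$$
and the differential of $\Delta\cP$ strictly raises the number of empty gaps. The same holds for $\cP^3$. Only finitely many corollas have $s=1$, so both quotients are finitely presented.

It now suffices to show that the cohomology of $\delta_0$ on $\cP$ and on $\cP^3$ lies in $s=0$ and has the asserted bases.

Call a vertex {\it operadic}\, if it has one output. Call it {\it thin}\, if it has several outputs and at most one input in each gap. Let $S$ be the span of the quivers in which every vertex is operadic or thin, and no operadic vertex feeds a thin one.

We always have $s(v)\geq m_v-2$, with equality exactly for thin vertices. If $\delta_0$ splits a thin vertex $v$ into $v_1$ and $v_2$, then $s(v_1)+s(v_2)=m_v-3=(m_{v_1}-2)+(m_{v_2}-2)$. So both halves are thin, and $S$ is a subcomplex for $\delta_0$.

\subsubsection{\sf Claim IV} {\it The complex $(\cP/S,\delta_0)$ is acyclic. The same holds with $\cP^3$ in place of $\cP$.}

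\begin{proof}
Filter by the number of directed paths which start at an input hair or at an empty gap and end at an output hair. Let a term of $\delta_0$ split a vertex into $v_1\to v_2$. Contracting the new edge maps the paths of the new quiver injectively to those of the old one.

The vertex $v_2$ has an empty gap or an input other than the new edge. If $v_1$ has a second output, some path of the old quiver enters through that gap or input and leaves through that output, and it is lost. If $v_1$ is operadic, no path is lost. So the associated graded differential only splits off operadic lower vertices, each taking consecutive inputs from one gap.

This differential preserves the quiver $\overline\Gamma$ obtained by contracting all inner edges which leave operadic vertices. The summand belonging to $\overline\Gamma$ is a tensor product over the gaps of $\overline\Gamma$. For quivers outside $S$, some non-operadic vertex of $\overline\Gamma$ has a gap with $j\geq2$ inputs. The corresponding factor is spanned by the planar forests with $j$ leaves.

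The forests consisting of one tree form a subcomplex. Joining all roots at a new vertex identifies the other forests with these, and this is the connecting map up to signs. So the factor is the cone of an isomorphism.

No step creates or removes a vertex without inputs, so the argument also applies to $\cP^3$.
\end{proof}

\subsubsection{\sf Strands}
A quiver in $S$ consists of $m$ planar trees of operadic vertices, placed above a graph of thin vertices. We allow trivial trees. Number the $N$ leaves by the labels of the trees and then in planar order.

At each thin vertex, join every gap to the output which follows it. This divides the lower graph into $N$ strands, one ending at each leaf. A strand starts either at an input hair, in which case it is marked, or at an empty gap.

A thin vertex determines a cyclic permutation of the strands through its outputs. Thus the lower graph is a word in cycles of length $\geq2$, read from the bottom upwards, in which disjoint cycles commute. The differential $\delta_0$ replaces a cycle $\sigma$, with coefficients $\pm1$, by all factorizations $\sigma=\sigma_1\sigma_2$ into two cycles with exactly one common strand.

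Every unmarked strand must occur in the word, and the whole quiver must be connected. Both conditions are unaffected by splitting or merging cycles, and we impose them tacitly.

Hence $S$ is a direct sum of tensor products of $m$ complexes of planar trees with a complex $C$ of such words. Each tree complex is the chain complex of an associahedron or a point, so it contributes $\Z$ in $s=0$.

Renumber the strands in the order $\prec$. Let $C_j\subset C$ be spanned by the words $uv$ of the following form: $u$ involves only strands $\leq j$, and $v$ is a product of transpositions $(a_ib_i)$ with $a_i<b_i$ and $j<b_1\leq b_2\leq\cdots$. The word $uv$ determines $u$ and $v$, and $\delta_0$ acts on $u$ only. So
$$
C_0\subset C_1\subset\dots\subset C_N=C
$$
are subcomplexes. The complex $C_0$ lies in $s=0$, and its basis consists of the monotone words.

\subsubsection{\sf Claim V} {\it Each quotient $C_j/C_{j-1}$ is acyclic.}

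\begin{proof}
Fix $v$ and consider only $u$. The vertices of $u$ which contain the strand $j$ are totally ordered; call them $j$-vertices. Call a $j$-vertex {\it final}\, if it and all vertices above it in $u$ are transpositions containing $j$. A word lies in $C_{j-1}$ exactly when all its $j$-vertices are final.

For any other word, let $\sigma$ be the highest non-final $j$-vertex. Write $|\sigma|$ for the length of a cycle, and define four numbers:
\begin{itemize}
\item $\nu_1$ is the number of $j$-vertices;
\item $\nu_2$ is the number of final ones;
\item $\nu_3=-\sum(|\kappa|-1)$, the sum running over $\sigma$ and all vertices $\kappa$ above it;
\item $\nu_4$ is the number of vertices, increased by one if $|\sigma|\geq3$.
\end{itemize}
No splitting lowers $(\nu_1,\nu_2,\nu_3,\nu_4)$ in the lexicographic order. This is clear for $\nu_1$, and final vertices stay final. If $\nu_1$ and $\nu_2$ are unchanged, the new distinguished vertex $\sigma'$ is $\sigma$ or the half of $\sigma$ containing $j$. Contraction sends the vertices at or above $\sigma'$ to vertices at or above $\sigma$. So $\nu_3$ does not drop, and it grows if $\sigma'$ is the upper half of $\sigma$. Finally $\nu_4$ does not drop, and it is unchanged only if $|\sigma|\geq3$ and $|\sigma'|=2$.

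The associated graded differential therefore has at most one term. When $|\sigma|\geq3$ it performs the unique splitting
\begin{equation}\label{match}
\sigma=(ij)\,\sigma_0,
\end{equation}
where $\sigma_0$ is $\sigma$ with $j$ deleted. This splitting does preserve all four numbers.

Conversely, let $\sigma=(ij)$ be a transposition. The next vertex on the strand $j$ is final or absent. Since $\sigma$ is not final, the next vertex $\sigma_0$ on the strand $i$ exists and does not contain $j$. Any other directed path leaving $\sigma$ stays among final vertices, so it cannot reach $\sigma_0$. Thus $\sigma$ and $\sigma_0$ can be merged, which inverts (\ref{match}).

So the associated graded differential is a signed bijection from the words with $|\sigma|\geq3$ to those with $|\sigma|=2$.
\end{proof}

This proves Theorem \ref{integral} for $\cP$. The degree formula follows because a diagram has $N-n$ empty gaps, so that $h=2k-(N-n)$.

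For $\cP^3$ we divide by the words which have a vertex without inputs. Let $j$ be a marked strand. No vertex containing $j$ lacks inputs, and neither does the vertex $\sigma_0$ in (\ref{match}). So the bijection (\ref{match}) preserves the property of having a vertex without inputs, and Claim V holds in the quotient for marked $j$.

We are reduced to $C_j$ with $j=N-n$. If $u$ is non-empty, its lowest vertices have no inputs. What survives is the span of the monotone words in which all $b_i$ are marked. \hfill$\square$

\subsection{Proof of Main Theorem \ref{main}(ii)}\label{waist}
We work over any commutative ring, and treat $\Delta\cP^3$ and $\Delta\cP$ together. Take generators $\theta$, $M$, $Y$ of arities $(1,1)$, $(1,2)$, $(2,1)$ and of degrees $-1$, $0$, $D-1$. For $\Delta\cP$, take also the generator $c$, with its symmetry. Put $p=\delta\theta$ and $e=1-p$, and impose
$$
\theta^2=0,\qquad p\theta=\theta,\qquad M=M(e\ot e),\qquad Y=(e\ot e)Y,\qquad c=(e\ot e)c .
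$$
Then $\theta$ generates the dg algebra with basis $e,p,\theta$. Define
$$
\mu=eM,\qquad \lambda=Ye,\qquad \beta=Y\theta M .
$$
Let $\delta M=0$ and $\delta c=0$. Let $\delta Y$ be the expression for $\delta\lambda$ given by (\ref{dlambda}), read as zero when $c$ is absent. Finally impose the finitely many relations which $\mu,\lambda,\beta$ and $c$ satisfy in $\Delta\cP^3$ or $\Delta\cP$, including the symmetry of $\beta$ and the formula for $\delta\beta$.

As before, $\theta$ contracts every summand with a hair of colour $p$. Suppose all hairs have colour $e$. An edge labelled $p$ or $\theta$ then runs from the only output of a vertex $M$ to the only input of a vertex $Y$. Such edges are pairwise disjoint, and contracting them creates no directed cycle.

Hence, before the last relations are imposed, the $e$-coloured summand is the free properad on $c$ (if present), $\mu$, $\lambda$, $Y\theta M$ and $YpM=\pm\delta\beta$. All legs of those last relations have colour $e$, so their contexts correspond under the same contraction. After they are imposed, the summand is $\Delta\cP^3$ or $\Delta\cP$.

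By Theorem \ref{integral} we obtain finitely presented trivalent models, of $\cP^3$ with three generators and of $\cP$ with four. \hfill$\square$

\section{\bf Moduli spaces and the sharpness of the bounds}

\subsection{Proof of Theorem \ref{moduli}}
We use the following result of Costello \cite[\S2]{C}. For $m+n>0$, the space $\cN_{g,b,m+n}$ is weakly equivalent to the finite cell complex of stable nodal surfaces all of whose components are discs. Its cells are indexed by the ribbon graphs $G$ of the given type. The cell of $G$ is parametrized by the product of the associahedra of the vertices of $G$. Gluing surfaces at marked points sends products of cells to cells.

Take integral cellular chains with coefficients in $\cL^{\ot d}$, and place the $j$-chains in degree $Dk-j$. Adjoin an identity, and an element $\gamma$ of arity $(2,0)$ represented by a single edge. Since $\cL$ is multiplicative, gluing makes these complexes into a dg properad $\mathcal C$. The cellular chains of the associahedra give a morphism $\Ass_\infty\to\mathcal C$. Extend it by $f(c)=\gamma$ and $f(J')=0$.

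By \S\ref{secR}, the map $f$ kills (\ref{dlambda}). For $r\geq3$, both $f(g')$ and $f(g'')$ are, up to sign, the top cell of one associahedron of positive dimension. So Lemma \ref{signs} gives a morphism $\cR\to\mathcal C$. It sends the basis element $G$ to the cell of $G$, up to sign, and is therefore an isomorphism. Proposition \ref{propR} completes the proof. \hfill$\square$

\subsection{Proof of Corollary \ref{pants}}
Consider pairs of pants with one marked point on each boundary circle. They form a component of $\cN_{0,3,3}$ which is homotopy equivalent to a three-dimensional torus, and $\cL$ is trivial on it. For $(m,n)=(1,2)$ we have $\ell=k=2$. The fundamental class of the torus gives a non-zero class of degree $2D-3$ in $\cP(1,2)_2$, hence in $\Delta\cP(1,2)_2$.

In $\Delta\cP$ we have $k=\#c+\#\lambda+\#\beta$ and $h=\#\lambda+2\#\beta$. So a graph with $k=2$ which contains $c$ has $h\leq2$. The kernel of $\Delta\cP(1,2)_2\to\Delta\cP^3(1,2)_2$ therefore vanishes in degree $2D-3$, and the class survives in $\Delta\cP^3$. Now apply Theorem \ref{integral}. \hfill$\square$

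\subsection{Proof of Main Theorem \ref{main}(iii)}
Let $\cQ$ be a model of $\cP$ or $\cP^3$ over any field. The cohomology of $\cQ(1,2)_0$ is two-dimensional and lies in degree $0$. The cohomology of $\cQ(2,1)_0$ is non-zero. It lies in degree $D$ for $\cP$, by (\ref{dlambda}), and in degree $D-1$ for $\cP^3$.

Elements of loop order zero are combinations of trees whose vertices are generators of loop order zero or their differentials. By (\ref{euler}) in arity $(1,2)$, there is such a generator $x$ with one output and at least two inputs. This proves the bound on the valency. By (\ref{euler}) in arity $(2,1)$, there is also such a generator $y$ with exactly two outputs.

Suppose there are no other generators. Then $x$ has arity $(1,2)$, and $\cQ(1,2)_0$ is spanned by the relabellings of $x$ and $\delta x$. Those of $\delta x$ are exact, and those of $x$ span at most two dimensions. Hence $x$ has degree $0$ and $\delta x=0$.

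Every tree in $\cQ(2,1)_0$ has exactly one vertex $y$ or $\delta y$, and the trees containing $\delta y$ are exact. So $y$ has degree $D$ or $D-1$.

By (\ref{euler}), every graph in $\cQ(1,2)_2$ has exactly two vertices $y$ or $\delta y$. Its degree is therefore at least $2D-2$. This contradicts Corollary \ref{pants}. \hfill$\square$

\end{document}
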